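\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\YL}{\mathrm{YL}}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extremal VOAs with two simple modules]{A short proof of the classification of extremal characters of vertex operator algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grady, Lam, Tener and Yamauchi proved that extremal vertex operator algebras with two simple modules have exactly 15 character vectors.
We give a short proof of their theorem.
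The list is cut out by two inequalities, one for each sign of the conformal weight, and no candidates are left over to be tested.
The exceptional example of central charge 33 is obtained from multiplication by $i$ on the Barnes--Wall lattice.
\end{abstract}

\maketitle

\section{Introduction}

The idea of classifying rational conformal field theories through the differential equations of their characters goes back to Mathur, Mukhi and Sen \cite{MMS88}.
Their basic invariant is an integer $\ell$ which measures the zeros of the Wronskian of the characters.
This article concerns theories with two characters and $\ell<6$.

A vertex operator algebra (VOA) is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type.
Suppose that such a VOA $V$, of central charge $c$, has exactly two simple modules $V$ and $M$.
Write $h$ for the lowest conformal weight of $M$, and $V(k)$, $M(k)$ for the subspaces of weight $k$.
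The \emph{character vector} of $V$ is the column vector $f$ with entries
\[
f_0(\tau)=q^{-c/24}\sum_{k\ge0}\dim V(k)\,q^k,\qquad
f_1(\tau)=q^{h-c/24}\sum_{k\ge0}\dim M(h+k)\,q^k,
\]
where $q=e^{2\pi i\tau}$.
Put
\[
\ell=1+\frac c2-6h .
\]
Following Tener and Wang \cite{TW17}, we call $V$ \emph{extremal} if $\ell<6$.
We reprove the following result of Grady, Lam, Tener and Yamauchi \cite{GLTY20}.

\begin{maintheorem}
The strongly rational extremal VOAs with exactly two simple modules have precisely 15 different character vectors, namely those of Table \ref{tab:characters}.
\end{maintheorem}

A more detailed statement is Theorem \ref{thm:main}.
No unitarity is assumed, and $c$ and $h$ may be negative.

The proof in \cite{GLTY20} starts from the classification of rank two modular tensor categories and the Bantay--Gannon theory of vector-valued modular forms.
It derives a nonlinear matrix recurrence for $c\mapsto c\pm24$, estimates its iterates from 48 tabulated initial matrices, and then tests the central charges that remain.
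We replace these steps by two inequalities.
For $h>0$, the condition $\dim V(1)\ge0$ leaves 13 pairs $(h,\ell)$.
For $h<0$, integrating the Wronskian along the imaginary axis bounds $\dim M(h)$ from above, and the condition $\dim M(h)\ge1$ leaves two pairs.
All 15 pairs occur.

The hardest one to realize has $c=33$.
In \cite{GLTY20} it is obtained by gluing the affine VOA $A_{1,1}$ to the fixed points of an involution of a framed VOA, and the involution is found by a calculation with Reed--Muller codes.
We keep the idea of gluing to $A_{1,1}$, but apply it to a lattice VOA and the automorphism of order four given by multiplication by $i$.
General cyclic orbifold theory \cite{vEMS20} then takes the place of the theory of framed VOAs, and the eigenvalues $\pm i$ supply all the weights that we need.

The estimate for $h<0$ and the order four construction are, as far as we know, new.
The other ingredients are known, although we prove those that are specific to two modules.
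The differential equations and the formulas for $\dim V(1)$ come from \cite{MMS88,Nac89,HaM16}; see also \cite{Mas07}.
The evenness of $\ell$ is due to Naculich \cite{Nac89}, the reduction of $\ell=4$ to $\ell=0$ appears in the work of Chandra and Mukhi \cite{CM19}, and the uniqueness of extremal characters was proved in \cite{TW17}.
The four examples with $\ell=2$ are the cosets of Gaberdiel, Hampapura and Mukhi \cite{GHM16}.
Among related results, \cite{CM19} lists the candidate characters with $\ell<6$, while \cite{MNS18} and \cite{MR23} classify the VOAs themselves for $\ell=0$ and for unitary theories with $c<25$, respectively.
The signs of the coefficients of solutions of the differential equations are studied in \cite{DaM25,DaM26}, and other orbifolds of Barnes--Wall lattice VOAs in \cite{KRR24}.

Section \ref{sec:data} determines the $S$ matrix in terms of $h$ and $\ell$.
Section \ref{sec:characters} proves the two inequalities, recalls 14 of the examples and deduces the Main Theorem.
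The last example is built in Section \ref{sec:33}, and the characters are tabulated in Appendix \ref{app}.

\section{Rank two modular data}\label{sec:data}

We use the following general facts about a strongly rational VOA with simple modules $M_0=V,M_1,\dots,M_r$.
The central charge and the conformal weights are rational \cite{DLM00}.
The trace functions $\tr_{M_k}o(v)q^{L_0-c/24}$ are holomorphic on the upper half-plane, are linearly independent as functions of $(v,\tau)$, and transform under a representation of $\SL(2,\Z)$ \cite{Zhu96}.
Let $S$ and $T$ be the matrices of $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$ in this representation.
Then $S$ is symmetric, $S^2$ is the permutation matrix of duality, no $S_{0l}$ vanishes, and $M_k\mapsto S_{kl}/S_{0l}$ is a homomorphism on the fusion ring for every $l$ \cite{Hua08}.

Now let $V$ have two simple modules $V$ and $M$.
Both are self-dual, so $S^2=(ST)^3=1$.
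We write $m=\dim V(1)$ and $d=\dim M(h)\ge1$, so that
\[
f_0=q^a(1+mq+\cdots),\qquad f_1=q^b(d+\cdots),\qquad a+b=\frac{1-\ell}6,\qquad b-a=h .
\]
We have $f(-1/\tau)=Sf(\tau)$ and $T=\operatorname{diag}(e^{2\pi ia},e^{2\pi ib})$.
Let $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:data}
There are real numbers $\sigma,\delta$ with
\[
S=\sigma\begin{pmatrix}1&\delta\\ \delta&-1\end{pmatrix},\qquad \sigma^2(1+\delta^2)=1,
\]
and the following hold.
\begin{enumerate}
\item $\ell$ is an even integer, and $2\sigma\sin\pi h=(-1)^{\ell/2}$.
\item Either $\delta=\pm1$ and $h\equiv\pm\frac14$, or $\delta=\varphi$ and $h\equiv\pm\frac25$, or $\delta=-1/\varphi$ and $h\equiv\pm\frac15$, where the congruences are mod $1$.
\item Both $\sigma$ and $\delta$ have the sign of $h$.
\end{enumerate}
In particular, $S$ is determined by $(h,\ell)$, and
\begin{equation}\label{eq:parity}
\lfloor |h|\rfloor\equiv\ell/2\pmod 2 .
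\end{equation}
\end{lemma}

\begin{proof}
Write $M\boxtimes M=V\oplus nM$ with $n\ge0$.
The ratios $\delta=S_{10}/S_{00}$ and $S_{11}/S_{01}$ are roots of $x^2=1+nx$, and they are distinct because $S$ is invertible.
So $\delta$ is real and the second ratio is $-1/\delta$.
Together with $S_{01}=S_{10}$ and $S^2=1$, this gives the form of $S$.

(1) The matrix $ST$ is not scalar, so its eigenvalues are two distinct cube roots of unity.
Their sum is the negative of the third cube root, whence $(\tr ST)^3=-1$.
On the other hand,
\[
\tr ST=\sigma(e^{2\pi ia}-e^{2\pi ib})=-2i\sigma\sin(\pi h)\,e^{\pi i(1-\ell)/6}.
\]
Cubing gives $(2\sigma\sin\pi h)^3=e^{\pi i\ell/2}$.
The left side is real, and (1) follows.

(2) By (1) we have $1+\delta^2=4\sin^2\pi h$, that is, $n\delta=-2\cos2\pi h$.
As $h$ is rational, every Galois conjugate of $n\delta$ lies in $[-2,2]$.
If $n\ge1$, then $x^2-nx-1$ is irreducible over $\Q$ and has a root greater than $n$, so $n^2<2$.
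Thus $n$ is $0$ or $1$.
This gives the listed values of $\delta$, and $n\delta=-2\cos 2\pi h$ gives those of $h$.

(3) The entries of $f(it)$ are positive for all $t>0$, and $f(i/t)=Sf(it)$.
If $h>0$, then $f(i/t)/f_0(it)$ tends to the first column of $S$ as $t\to\infty$, so $\sigma$ and $\sigma\delta$ are positive.
If $h<0$, then $f(i/t)/f_1(it)$ tends to the second column, so $\sigma\delta$ and $-\sigma$ are positive.

Finally, (1) and (3) determine $\sigma$ and $\delta$, and show that $\sin\pi|h|$ has the sign $(-1)^{\ell/2}$.
\end{proof}

Part (2) is also contained in the classification \cite{RSW09}, and the limit in (3) is the usual one for quantum dimensions \cite{DJX13}.
As in \cite[\S2]{GLTY20}, we will use the fixed point $\tau=i$.
There the equation $f(i)=Sf(i)$ gives
\begin{equation}\label{eq:R}
R:=\frac{f_1(i)}{f_0(i)}=\frac{\sigma^{-1}-1}{\delta}.
\end{equation}

\section{Characters of extremal VOAs with two simple modules}\label{sec:characters}

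\subsection{Characters and their Wronskian}

A prime denotes $q\,\frac{d}{dq}$.
Let $\eta$ be the Dedekind function, let $E_4=1+240q+\cdots$ be the Eisenstein series, and put
\[
\gamma=E_4/\eta^8=q^{-1/3}(1+248q+\cdots),\qquad j=\gamma^3 .
\]
Recall that $\eta^4(-1/\tau)=-\tau^2\eta^4(\tau)$ and $\gamma(-1/\tau)=\gamma(\tau)$.
Recall also that the holomorphic modular forms for $\SL(2,\Z)$ of weights $0$, $4$ and $8$ are the multiples of $1$, $E_4$ and $E_4^2$, and that those of negative weight vanish.

\begin{lemma}\label{lem:W}
If $V$ is extremal, then $\ell\in\{0,2,4\}$, and the Wronskian $W=f_0f_1'-f_1f_0'$ is given by
\[
W=hd\,\eta^4\gamma^{\ell/2}.
\]
\end{lemma}

\begin{proof}
Since $\det S=-1$, we have $W(-1/\tau)=-\tau^2W(\tau)$.
Also, $\eta^{4\ell-4}W$ is a power series in $q$ with constant term $hd\ne0$.
As $\ell$ is even, it is a nonzero holomorphic modular form of weight $2\ell$.
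Hence $\ell\in\{0,2,4\}$, and the form is $hd\,E_4^{\ell/2}$.
\end{proof}

\subsection{General differential equation}

\begin{lemma}\label{lem:ode}
If $\ell\in\{0,2\}$, then both entries of $f$ solve
\begin{equation}\label{eq:ode}
y''-\frac{(\eta^4\gamma^{\ell/2})'}{\eta^4\gamma^{\ell/2}}\,y'+ab\,E_4\,y=0,
\end{equation}
an equation which depends only on $(h,\ell)$.
If $\ell=4$, then both entries of $f/\gamma$ solve the equation belonging to $(h,0)$.
\end{lemma}

\begin{proof}
Let $\ell\in\{0,2\}$ and $\widetilde W=f_0'f_1''-f_1'f_0''$.
Differentiating $f(-1/\tau)=Sf(\tau)$ twice gives $\widetilde W(-1/\tau)=-\tau^6\widetilde W(\tau)$.
So $\eta^{4\ell-4}\widetilde W$ is a holomorphic modular form of weight $2\ell+4\in\{4,8\}$ with constant term $abhd$.
It follows that $\widetilde W=ab\,E_4W$.
Now divide the identity $Wf''-W'f'+\widetilde Wf=0$ by $W$.

If $\ell=4$, then $\det ST=-e^{2\pi i(a+b)}=1$.
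The two eigenvalues of $ST$ are distinct, so neither equals $1$.
The point $\omega=e^{2\pi i/3}$ is fixed by $\tau\mapsto-1/(\tau+1)$, so $f(\omega)=STf(\omega)$, and $f$ vanishes on the orbit of $\omega$.
The zeros of $\gamma$ are simple and lie on this orbit.
Thus $f/\gamma$ is holomorphic.
It transforms by the same matrix $S$, and its leading exponents $a+\frac13$ and $b+\frac13$ are those belonging to $(h,0)$.
The computations of $W$ and $\widetilde W$ for $\ell=0$ therefore apply to it unchanged.
\end{proof}

\begin{lemma}\label{lem:unique}
The character vector of an extremal $V$ is determined by $(h,\ell)$.
Moreover,
\begin{equation}\label{eq:m}
m=\begin{cases}
\dfrac{2(6h-1)(5h+1)}{1-h}&\text{if }\ell=0,\\[3mm]
\dfrac{2(6h+1)(5h-11)}{1-h}&\text{if }\ell=2,\\[3mm]
126-60\Bigl(h-1+\dfrac1{h-1}\Bigr)&\text{if }\ell=4.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell\in\{0,2\}$.
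The logarithmic derivative in \eqref{eq:ode} is $(a+b)+(124\ell-4)q+\cdots$.
For a solution $q^a\sum u_kq^k$, the equation therefore expresses $k(k-h)u_k$ in terms of $u_0,\dots,u_{k-1}$.
For a solution $q^b\sum u_kq^k$ it does the same with $k(k+h)u_k$.
As $h\notin\Z$, this determines $f_0$ and $f_1/d$.
For $\ell=4$ we apply the same argument to $f/\gamma$.
In every case $d$ is then determined by \eqref{eq:R}.

For $\ell\in\{0,2\}$, the first step of the recursion for $f_0$ reads
\[
(1-h)m=a(124\ell-4-240b).
\]
Substituting $a=\frac{1-\ell}{12}-\frac h2$ and $b=\frac{1-\ell}{12}+\frac h2$ gives the first two lines of \eqref{eq:m}.
The third line is the first line plus $248$.
\end{proof}

\subsection{Bound for positive $h$}

Let $F=\{\frac14,\frac25,\frac35,\frac34\}$.

\begin{theorem}\label{thm:positive}
Let $V$ be extremal with $h>0$.
Then $\ell=0$ and $h\in F$, or $\ell=2$ and $h\in1+F$, or $\ell=4$ and $h\in F\cup\{\frac94\}$.
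\end{theorem}

\begin{proof}
By Lemma \ref{lem:data} we have $\delta>0$, so the fractional part of $h$ lies in $F$.
We combine \eqref{eq:parity} and \eqref{eq:m} with $m\ge0$.
If $\ell=0$, the formula for $m$ is negative for $h>1$.
If $\ell=2$, then $\lfloor h\rfloor$ is odd, and the formula is negative for $h>3$.
If $\ell=4$, then $\lfloor h\rfloor$ is even, and the formula is decreasing for $h\ge2$ and equals $-\frac67$ at $h=\frac{12}5$.
\end{proof}

\subsection{Bound for negative $h$}

When $h<0$, the quotient $f_0/f_1$ must grow from $0$ at the cusp to $1/R$ at $\tau=i$.
The Wronskian limits how fast it can do so.

\begin{lemma}\label{lem:estimate}
If $V$ is extremal and $h<0$, then $d<Re^{4h}$.
\end{lemma}

\begin{proof}
Put $H=-h$ and $q_0=e^{-2\pi}$, and restrict $\tau$ to the imaginary axis.
The series $qj=\sum_{k\ge0}j_kq^k$ has nonnegative coefficients and $j_0=1$.
Since $0\le\ell<6$, we have
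\[
\gamma^{\ell/2}=q^{-\ell/6}(qj)^{\ell/6}\le q^{-\ell/6}\,qj,\qquad \eta^4\le q^{1/6},\qquad f_1\ge d\,q^b .
\]
As $\frac{1-\ell}6-2b=H$, Lemma \ref{lem:W} now gives
\[
\Bigl(\frac{f_0}{f_1}\Bigr)'=\frac{Hd\,\eta^4\gamma^{\ell/2}}{f_1^2}\le\frac Hd\sum_{k\ge0}j_kq^{H+k}.
\]
Integrate with respect to $\log q$ over $0<q\le q_0$.
Using $H/(H+k)\le H$ for $k\ge1$, and $j(i)=1728$, we obtain
\[
\frac dR\le q_0^H\sum_{k\ge0}\frac{H}{H+k}\,j_kq_0^k
\le q_0^H\bigl(1+H(1728q_0-1)\bigr)
\le e^{-H(2\pi+1-1728q_0)} .
\]
Finally, $2\pi>6.25$ and $1728q_0=3.22\ldots<3.25$, so the right side is less than $e^{-4H}$.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $V$ be extremal with $h<0$. Then $h=-\frac15$ and $\ell\in\{0,4\}$.
\end{theorem}

\begin{proof}
Since $d\ge1$, Lemma \ref{lem:estimate} gives $4|h|<\log R$.
Here $\sigma$ and $\delta$ are negative, so $R=(1+\sqrt{1+\delta^2})/|\delta|$.
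If $\delta=-1$, then $R=1+\sqrt2<e$ and $|h|<\frac14$, contrary to Lemma \ref{lem:data}(2).
So $\delta=-1/\varphi$ and $h\equiv\pm\frac15$.
Then $R=\varphi+\sqrt{1+\varphi^2}<e^2$, so $|h|<\frac12$ and $h=-\frac15$.
By \eqref{eq:parity}, $\ell\ne2$.
\end{proof}

\subsection{Previously known examples}\label{sec:known}

The level one affine VOAs $A_{1,1}$, $G_{2,1}$, $F_{4,1}$, $E_{7,1}$ and the Yang--Lee Virasoro VOA $\YL$ are strongly rational with two simple modules \cite{FZ92,Wan93,DLM97}.
Their pairs $(c,h)$ are
\[
(1,\tfrac14),\quad(\tfrac{14}5,\tfrac25),\quad(\tfrac{26}5,\tfrac35),\quad(7,\tfrac34),\quad(-\tfrac{22}5,-\tfrac15),
\]
so they have $\ell=0$.
Tensoring with the holomorphic VOA $E_{8,1}$ preserves $h$ and adds $8$ to $c$, which gives five examples with $\ell=4$.

Four more are the cosets of \cite{GHM16}.
They are quoted as known in \cite{GLTY20}; for completeness we check the properties that we need.

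\begin{lemma}\label{lem:cosets}
There are strongly rational extremal VOAs with two simple modules and central charges $23$, $\frac{106}5$, $\frac{94}5$ and $17$.
\end{lemma}

\begin{proof}
Let $L$ be $A_{1,1}$, $G_{2,1}$, $F_{4,1}$ or $E_{7,1}$, and let $N$ be its nontrivial simple module.
There is a strongly rational holomorphic VOA $X$ of central charge $24$ whose weight one Lie algebra has the respective type
\[
A_{1,1}^{24},\qquad E_{6,3}G_{2,1}^3,\qquad C_{8,1}F_{4,1}^2,\qquad A_{17,1}E_{7,1}.
\]
The first and last are Niemeier lattice VOAs, and the others are constructed in \cite{Miy13,LS12}; see also \cite{HM22}.
By \cite{DM04,DM06}, $X(1)$ generates a subVOA $L\otimes K$ with the same conformal vector as $X$, where $K$ is a tensor product of simple affine VOAs of positive integer levels.
Decomposing $X$ under $L$ gives
\[
X=(L\otimes C)\oplus(N\otimes P),
\]
where $C\supseteq K$ is the commutant of $L$ and $P$ is a $C$-module.
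The two summands are orthogonal for the invariant form of $X$.
So $C$ is self-dual and of CFT type, and hence simple.
A simple VOA of CFT type which contains a strongly rational VOA with the same conformal vector is strongly rational (\cite[Thm.~1.1]{CMSY24}; the case of positive weights needed here is \cite[Thm.~3.5]{HKL15}).
Thus $C$ is strongly rational, of central charge $24-c_L$.

Let $C_0=C,C_1,\dots,C_r$ be the simple $C$-modules, and let $z_k$ be the multiplicity of $C_k$ in $P$.
The weights of $P$ are not integers, so $z_0=0$.
Let $Z$ be the matrix with rows $(1,0,\dots,0)$ and $(0,z_1,\dots,z_r)$.
The $S$ matrix of $X$ is $(1)$, since its character is nonzero at $\tau=i$.
Linear independence of trace functions then gives $S^LZS^C=Z$, that is, $ZS^C=S^LZ$.
So the first row of $S^C$ is
\[
(S^L_{00},\ S^L_{01}z_1,\ \dots,\ S^L_{01}z_r).
\]
In the first row of any $S$ matrix, the entries are nonzero and their squares sum to $1$.
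Hence $z_1,\dots,z_r$ are nonzero integers with $\sum z_k^2=1$.
Thus $r=1$ and $P=C_1$.
Finally, $N\otimes P$ has no vectors of weight $0$ or $1$, so $h_L+h_C\ge2$.
As $\ell_L=0$, we get $\ell_C=\ell_L+\ell_C=14-6(h_L+h_C)\le2$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $F=\{\frac14,\frac25,\frac35,\frac34\}$.
A strongly rational extremal VOA with two simple modules and invariants $(h,\ell)$ exists if and only if
\[
\ell=0,\ h\in F\cup\{-\tfrac15\};\qquad
\ell=2,\ h\in1+F;\qquad\text{or}\qquad
\ell=4,\ h\in F\cup\{-\tfrac15,\tfrac94\}.
\]
Each of these 15 pairs has exactly one character vector, and the 15 vectors are distinct.
\end{theorem}

\begin{proof}
Theorems \ref{thm:positive} and \ref{thm:negative} show that no other pair occurs, and Lemma \ref{lem:unique} shows that each pair has at most one character vector.
Section \ref{sec:known} and Theorem \ref{thm:33} below provide 15 extremal VOAs with distinct central charges, and hence with distinct character vectors.
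So every pair occurs.
\end{proof}

The theorem also determines the categories $\Rep(V)$.
By Lemma \ref{lem:data}, each $V$ has the same $S$ matrix and twists as the example with $\ell=0$ and the same $h$ mod $1$.
These data agree with the categorical ones \cite{DLN15} and determine a rank two modular tensor category \cite{RSW09}, so the two VOAs have equivalent module categories.

\section{Construction of an extremal VOA with $c=33$}\label{sec:33}

It remains to establish the following.

\begin{theorem}\label{thm:33}
There is a strongly rational extremal VOA with two simple modules and central charge $33$.
\end{theorem}

We will derive it from a statement about holomorphic VOAs.

\begin{theorem}\label{thm:32}
There is a strongly rational holomorphic VOA $X$ of central charge $32$ with an automorphism $g$ of order $4$ such that:
\begin{enumerate}
\item $-1$ is not an eigenvalue of $g$ on $X(1)$;
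\item the irreducible $g$-, $g^2$- and $g^3$-twisted modules have lowest weights $\frac32$, $2$ and $\frac32$.
\end{enumerate}
\end{theorem}

The derivation uses two general results.

\smallskip\noindent
\emph{Cyclic orbifolds} (\cite[\S5]{vEMS20}, building on \cite{Miy15,CM16}).
Let $g$ be an automorphism of order $n$ of a strongly rational holomorphic VOA $X$, and let $X(g^r)$ be the unique irreducible $g^r$-twisted module.
Suppose that the lowest weight of $X(g^r)$ is positive for $0<r<n$, and lies in $\frac1n\Z$ for $r=1$.
Then the fixed point VOA $X^g$ is strongly rational.
Its simple modules are simple currents $X^{(r,s)}$, with fusion group $\Z_n\times\Z_n$.
They can be labelled so that $X^{(r,s)}\subseteq X(g^r)$, the weights of $X^{(r,s)}$ lie in $\frac{rs}n+\Z$, and $X^{(0,s)}$ is the $e^{2\pi is/n}$-eigenspace of $g$ on $X$.

\smallskip\noindent
\emph{Simple current extensions} (\cite[\S3, Thm.~4.2 and its proof]{vEMS20}, building on \cite{Yam04}).
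Let $A$ be a strongly rational VOA whose simple modules $A^x$ are all simple currents, with fusion group $G$.
Suppose that $A^x$ has positive lowest weight for $x\ne0$.
Then the weights define a nondegenerate quadratic form $Q:G\to\Q/\Z$.
If $Q$ vanishes on a subgroup $I$, then $\bigoplus_{x\in I}A^x$ has the structure of a strongly rational VOA extending $A$.
Its simple modules are the sums $\bigoplus_{x\in y+I}A^x$, one for each coset $y+I$ in $I^\perp/I$.

\begin{proof}[Proof of Theorem \ref{thm:33}]
Take $X$ and $g$ from Theorem \ref{thm:32}.
The orbifold theorem applies because $\frac32\in\frac14\Z$.
Let $L^t$, $t\in\Z_2$, be the simple $A_{1,1}$-modules, of lowest weights $0$ and $\frac14$.
The VOA $A=X^g\otimes A_{1,1}$ has central charge $33$.
Its simple modules are the simple currents $X^{(r,s)}\otimes L^t$, and all but $A$ itself have positive lowest weight.
We have
\[
G=\Z_4\times\Z_4\times\Z_2,\qquad Q(r,s,t)=\frac{rs+t^2}4 .
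\]
The form $Q$ vanishes on the subgroup $I=\langle(1,-1,1)\rangle$ of order $4$.
Its complement $I^\perp$ is defined by $s-r+2t\equiv0\pmod4$, and is the union of $I$ and $(0,2,1)+I$.
Therefore
\[
V=\bigoplus_{r\in\Z_4}X^{(r,-r)}\otimes L^{r}
\]
is a strongly rational VOA whose only other simple module is
\[
M=\bigoplus_{r\in\Z_4}X^{(r,2-r)}\otimes L^{r+1}.
\]
The summands of $M$ with $r\ne0$ have weights at least $\frac32$, by Theorem \ref{thm:32}(2).
The summand with $r=0$ has weights at least $2$, since $g$ fixes the vacuum and satisfies Theorem \ref{thm:32}(1).
All weights of $M$ are congruent to $Q(0,2,1)=\frac14$ mod $1$.
Hence $h\ge\frac94$, and $\ell=\frac{35}2-6h\le4$.
\end{proof}

For Theorem \ref{thm:32} we need the Barnes--Wall lattice \cite{BW59}, in its familiar description over the Gaussian integers \cite{For88}.

\begin{lemma}\label{lem:BW}
There is a positive definite even unimodular lattice $\Lambda$ of rank $32$ with no vectors of norm $2$ and with an isometry whose square is $-1$.
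\end{lemma}

\begin{proof}
Define $\Z[i]$-modules $\Lambda_k\subset\C^{2^k}$ by
\[
\Lambda_0=\Z[i],\qquad \Lambda_{k+1}=\{(u,\,u+(1+i)v):u,v\in\Lambda_k\}.
\]
A nonzero vector of $\Lambda_{k+1}$ has either two nonzero components in $\Lambda_k$, or one nonzero component in $(1+i)\Lambda_k$.
By induction, $|x|^2\ge2^k$ for all nonzero $x\in\Lambda_k$.
So the nonzero vectors of $\Lambda=\frac12\Lambda_4$ have norm at least $4$.

The rows of the $k$-th Kronecker power of $\left(\begin{smallmatrix}1&1\\0&1+i\end{smallmatrix}\right)$ form a $\Z[i]$-basis of $\Lambda_k$.
Hence $\Lambda$ has Hermitian Gram matrix
\[
\frac14\begin{pmatrix}2&1-i\\1+i&2\end{pmatrix}^{\otimes4}.
\]
Its entries are Gaussian integers, because $1+i$ divides each entry of the $2\times2$ matrix.
Its diagonal entries are $4$, and its determinant is $2^{32}/4^{16}=1$.
So the real part of the Hermitian form makes $\Lambda$ an even unimodular lattice.
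The required isometry is multiplication by $i$.
\end{proof}

We recall two facts about lifting an isometry $\nu$ of a positive definite even unimodular lattice $\Lambda$ to the lattice VOA $V_\Lambda$ (\cite[\S7]{vEMS20}; see also \cite{DL96,BK04}).
If $\nu$ has even order $n$ and $(x,\nu^{n/2}x)$ is even for all $x\in\Lambda$, then $\nu$ has a lift of order $n$.
If the eigenvalues of $\nu$ are $e^{2\pi it_k}$ with $0<t_k<1$, then for any lift the irreducible twisted module has lowest weight $\frac14\sum_kt_k(1-t_k)$.

\begin{proof}[Proof of Theorem \ref{thm:32}]
Let $\Lambda$ and its isometry $\nu$ be as in Lemma \ref{lem:BW}, and let $X=V_\Lambda$.
This VOA is strongly rational and holomorphic.
Since $(x,\nu^2x)=-(x,x)$ is even, $\nu$ has a lift $g$ of order $4$.
As $\Lambda$ has no vectors of norm $2$, we have $X(1)=\Lambda\otimes_\Z\C$.
On this space $g$ acts as $\nu$, with eigenvalues $\pm i$, which proves (1).
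The twisted modules for $g$ and $g^3$ have lowest weight $\frac14\cdot32\cdot\frac3{16}=\frac32$, and the one for $g^2$ has lowest weight $\frac14\cdot32\cdot\frac14=2$.
This proves (2).
\end{proof}

\appendix

\section{Data}\label{app}

Table \ref{tab:characters} gives the first terms of the character vectors of Theorem \ref{thm:main}.
The coefficients agree with those in \cite{GLTY20}.
The series $f_0$ and $f_1/d$ come from the recursion in Lemma \ref{lem:unique}.
The integer $d$ is determined by \eqref{eq:R}, and it can also be computed exactly as follows.

For the five examples with $\ell=0$ and their products with $E_{8,1}$, it is the known top dimension $2$, $7$, $26$, $56$ or $1$.
For the cosets of Lemma \ref{lem:cosets}, the character of $X$ differs from $j$ by a constant, so $d_L\,d_C=196884-\dim(L\otimes C)(2)$.
For $c=33$, let $(p_0,p_1)$ be the character vector of $A_{1,1}$, which has the same $S$ matrix.
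Then $\eta^{28}(f_0p_1-f_1p_0)$ is a modular form of weight $14$ with constant term $2$, so
\[
f_0p_1-f_1p_0=2E_{14}/\eta^{28}=q^{-7/6}(2+8q-393740q^2+\cdots).
\]
Comparing the third coefficients gives $172020-d=-393740$, so $d=565760$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|l|l|}
\hline
\ell&h&c&\text{Realization}&q^{c/24}f_0&q^{c/24-h}f_1\\
\hline
0&\frac14&1&A_{1,1}&1+3q+4q^2&2+2q+6q^2\\
0&\frac25&\frac{14}5&G_{2,1}&1+14q+42q^2&7+34q+119q^2\\
0&\frac35&\frac{26}5&F_{4,1}&1+52q+377q^2&26+299q+1702q^2\\
0&\frac34&7&E_{7,1}&1+133q+1673q^2&56+968q+7504q^2\\
0&-\frac15&-\frac{22}5&\YL&1+0q+q^2&1+q+q^2\\
\hline
2&\frac54&17&\text{coset by }E_{7,1}&1+323q+60860q^2&1632+162656q+4681120q^2\\
2&\frac75&\frac{94}5&\text{coset by }F_{4,1}&1+188q+62087q^2&4794+532134q+17518686q^2\\
2&\frac85&\frac{106}5&\text{coset by }G_{2,1}&1+106q+84429q^2&15847+1991846q+76895739q^2\\
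2&\frac74&23&\text{coset by }A_{1,1}&1+69q+131905q^2&32384+4418944q+189846784q^2\\
\hline
4&\frac14&9&A_{1,1}\otimes E_{8,1}&1+251q+4872q^2&2+498q+8750q^2\\
4&\frac25&\frac{54}5&G_{2,1}\otimes E_{8,1}&1+262q+7638q^2&7+1770q+37419q^2\\
4&\frac35&\frac{66}5&F_{4,1}\otimes E_{8,1}&1+300q+17397q^2&26+6747q+183078q^2\\
4&\frac34&15&E_{7,1}\otimes E_{8,1}&1+381q+38781q^2&56+14856q+478512q^2\\
4&-\frac15&\frac{18}5&\YL\otimes E_{8,1}&1+248q+4125q^2&1+249q+4373q^2\\
4&\frac94&33&\text{Section \ref{sec:33}}&1+3q+86004q^2&565760+192053760q\\
\hline
\end{array}
\]
\caption{Initial terms of the 15 extremal character vectors}
\label{tab:characters}
\end{table}

\begin{thebibliography}{CMSY24}

\bibitem[BK04]{BK04}
B.~Bakalov and V.~G. Kac.
Twisted modules over lattice vertex algebras.
In \emph{Lie theory and its applications in physics V}, pages 3--26. World Scientific, 2004.

\bibitem[BW59]{BW59}
E.~S. Barnes and G.~E. Wall.
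Some extreme forms defined in terms of Abelian groups.
\emph{J. Austral. Math. Soc.}, 1:47--63, 1959.

\bibitem[CM16]{CM16}
S.~Carnahan and M.~Miyamoto.
Regularity of fixed-point vertex operator subalgebras.
arXiv:1603.05645, 2016.

\bibitem[CM19]{CM19}
A.~R. Chandra and S.~Mukhi.
Towards a classification of two-character rational conformal field theories.
\emph{J. High Energy Phys.}, 2019(4):153, 2019.

\bibitem[CMSY24]{CMSY24}
T.~Creutzig, R.~McRae, K.~Shimizu, and H.~Yadav.
Commutative algebras in Grothendieck--Verdier categories, rigidity, and vertex operator algebras.
arXiv:2409.14618, 2024.

\bibitem[DaM25]{DaM25}
A.~Das and S.~Mukhi.
Signs, growth and admissibility of quasi-characters and the holomorphic modular bootstrap for RCFT.
arXiv:2507.07170, 2025.

\bibitem[DaM26]{DaM26}
A.~Das and S.~Mukhi.
Unlocking the Wronskian tower: a simplification of the holomorphic modular bootstrap.
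arXiv:2607.18375, 2026.

\bibitem[DJX13]{DJX13}
C.~Dong, X.~Jiao, and F.~Xu.
Quantum dimensions and quantum Galois theory.
\emph{Trans. Amer. Math. Soc.}, 365:6441--6469, 2013.

\bibitem[DL96]{DL96}
C.~Dong and J.~Lepowsky.
The algebraic structure of relative twisted vertex operators.
\emph{J. Pure Appl. Algebra}, 110:259--295, 1996.

\bibitem[DLM97]{DLM97}
C.~Dong, H.~Li, and G.~Mason.
Regularity of rational vertex operator algebras.
\emph{Adv. Math.}, 132:148--166, 1997.

\bibitem[DLM00]{DLM00}
C.~Dong, H.~Li, and G.~Mason.
Modular-invariance of trace functions in orbifold theory and generalized Moonshine.
\emph{Comm. Math. Phys.}, 214:1--56, 2000.

\bibitem[DLN15]{DLN15}
C.~Dong, X.~Lin, and S.-H. Ng.
Congruence property in conformal field theory.
\emph{Algebra Number Theory}, 9:2121--2166, 2015.

\bibitem[DM04]{DM04}
C.~Dong and G.~Mason.
Holomorphic vertex operator algebras of small central charge.
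\emph{Pacific J. Math.}, 213:253--266, 2004.

\bibitem[DM06]{DM06}
C.~Dong and G.~Mason.
Integrability of $C_2$-cofinite vertex operator algebras.
\emph{Int. Math. Res. Not.}, Art. ID 80468, 2006.

\bibitem[For88]{For88}
G.~D. Forney, Jr.
Coset codes II: Binary lattices and related codes.
\emph{IEEE Trans. Inform. Theory}, 34:1152--1187, 1988.

\bibitem[FZ92]{FZ92}
I.~B. Frenkel and Y.~Zhu.
Vertex operator algebras associated to representations of affine and Virasoro algebras.
\emph{Duke Math. J.}, 66:123--168, 1992.

\bibitem[GHM16]{GHM16}
M.~R. Gaberdiel, H.~R. Hampapura, and S.~Mukhi.
Cosets of meromorphic CFTs and modular differential equations.
\emph{J. High Energy Phys.}, 2016(4):156, 2016.

\bibitem[GLTY20]{GLTY20}
J.~C. Grady, C.~H. Lam, J.~E. Tener, and H.~Yamauchi.
Classification of extremal vertex operator algebras with two simple modules.
\emph{J. Math. Phys.}, 61, 2020. arXiv:1811.02180.

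\bibitem[HaM16]{HaM16}
H.~R. Hampapura and S.~Mukhi.
On 2d conformal field theories with two characters.
\emph{J. High Energy Phys.}, 2016(1):005, 2016.

\bibitem[HKL15]{HKL15}
Y.-Z. Huang, A.~Kirillov, Jr., and J.~Lepowsky.
Braided tensor categories and extensions of vertex operator algebras.
\emph{Comm. Math. Phys.}, 337:1143--1159, 2015.

\bibitem[HM22]{HM22}
G.~H\"ohn and S.~M\"oller.
Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices.
\emph{J. Lond. Math. Soc.}, 106:3162--3207, 2022.

\bibitem[Hua08]{Hua08}
Y.-Z. Huang.
Vertex operator algebras and the Verlinde conjecture.
\emph{Commun. Contemp. Math.}, 10:103--154, 2008.

\bibitem[KRR24]{KRR24}
C.~A. Keller, A.~W. Roberts, and J.~Roberts.
CFTs with large gap from Barnes--Wall lattice orbifolds.
arXiv:2411.13646, 2024.

\bibitem[LS12]{LS12}
C.~H. Lam and H.~Shimakura.
Quadratic spaces and holomorphic framed vertex operator algebras of central charge 24.
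\emph{Proc. Lond. Math. Soc.}, 104:540--576, 2012.

\bibitem[Mas07]{Mas07}
G.~Mason.
Vector-valued modular forms and linear differential operators.
\emph{Int. J. Number Theory}, 3:377--390, 2007.

\bibitem[Miy13]{Miy13}
M.~Miyamoto.
A $\Z_3$-orbifold theory of lattice vertex operator algebra and $\Z_3$-orbifold constructions.
In \emph{Symmetries, integrable systems and representations}, pages 319--344. Springer, 2013.

\bibitem[Miy15]{Miy15}
M.~Miyamoto.
$C_2$-cofiniteness of cyclic-orbifold models.
\emph{Comm. Math. Phys.}, 335:1279--1286, 2015.

\bibitem[MMS88]{MMS88}
S.~D. Mathur, S.~Mukhi, and A.~Sen.
On the classification of rational conformal field theories.
\emph{Phys. Lett. B}, 213:303--308, 1988.

\bibitem[MNS18]{MNS18}
G.~Mason, K.~Nagatomo, and Y.~Sakai.
Vertex operator algebras with two simple modules -- the Mathur--Mukhi--Sen theorem revisited.
arXiv:1803.11281, 2018.

\bibitem[MR23]{MR23}
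S.~Mukhi and B.~C. Rayhaun.
Classification of unitary RCFTs with two primaries and central charge less than 25.
\emph{Comm. Math. Phys.}, 401:1921--1949, 2023.

\bibitem[Nac89]{Nac89}
S.~G. Naculich.
Differential equations for rational conformal characters.
\emph{Nuclear Phys. B}, 323:423--440, 1989.

\bibitem[RSW09]{RSW09}
E.~Rowell, R.~Stong, and Z.~Wang.
On classification of modular tensor categories.
\emph{Comm. Math. Phys.}, 292:343--389, 2009.

\bibitem[TW17]{TW17}
J.~E. Tener and Z.~Wang.
On classification of extremal non-holomorphic conformal field theories.
\emph{J. Phys. A}, 50:115204, 2017.

\bibitem[vEMS20]{vEMS20}
J.~van Ekeren, S.~M\"oller, and N.~R. Scheithauer.
Construction and classification of holomorphic vertex operator algebras.
\emph{J. Reine Angew. Math.}, 759:61--99, 2020.

\bibitem[Wan93]{Wan93}
W.~Wang.
Rationality of Virasoro vertex operator algebras.
\emph{Int. Math. Res. Not.}, 1993(7):197--211, 1993.

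\bibitem[Yam04]{Yam04}
H.~Yamauchi.
Module categories of simple current extensions of vertex operator algebras.
\emph{J. Pure Appl. Algebra}, 189:315--328, 2004.

\bibitem[Zhu96]{Zhu96}
Y.~Zhu.
Modular invariance of characters of vertex operator algebras.
\emph{J. Amer. Math. Soc.}, 9:237--302, 1996.

\end{thebibliography}

\end{document}
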